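# Strange Attractors for the Nonlinear Schrödinger Equation Under Singular Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singularly perturbed cubic nonlinear Schrödinger equation on the circle is proved to have strange attractors with Sinai–Ruelle–Bowen measures. The result holds for every viscosity $\epsilon\in(0,1]$, every damping coefficient below a bound independent of $\epsilon$, and a non-null set of the remaining two parameters. The proof uses no genericity assumption and no numerical computation. In two space dimensions and without viscosity, a Lorenz attractor is obtained for an open set of parameters.

## 1 Introduction

We study the damped and driven nonlinear Schrödinger equation

$$iq_t=q_{xx}+2[|q|^2-\omega^2]q+i\epsilon[q_{xx}-\alpha q+\beta],\tag{1.1}$$

where $q$ is even and $2\pi$-periodic in $x$, and $\epsilon,\alpha,\beta,\omega$ are positive. The phase space is the space $H^2$ of such functions.

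The mathematical study of (1.1) grew out of numerical experiments in which typical solutions of damped and driven soliton equations are chaotic [BFMO]. Homoclinic orbits were constructed in [LMSW] for a mollified viscosity, and by Y. Li [Li1] for (1.1) itself, on a codimension 1 set of parameters. Multi-pulse orbits were found in [Hal]. Horseshoes were derived in [Li2], under additional generic conditions. Homoclinic orbits and horseshoes, however, are of saddle type. They do not show that a typical solution is chaotic.

Here we prove that (1.1) has chaotic *attractors*. There is an open set of initial data in which almost every solution is statistically described by one Sinai–Ruelle–Bowen (SRB) measure. This is an invariant measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. The precise statement is Theorem 3.6. It covers the singular limit $\epsilon\to0$ with $\alpha$ fixed.

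To our knowledge no strange attractor was previously known for (1.1). Among related results, [TZ] proves space-time chaos for a Ginzburg–Landau equation, and [Cad] gives a computer-assisted homoclinic tangle for the Navier–Stokes equations. Both concern saddle-type sets. SRB measures for parabolic equations with time-periodic kicks were constructed in [LWY].

The proof has a local part and a global part. The local theory reduces (1.1), uniformly in $\epsilon$, to an explicit third order ordinary differential equation. The global theory finds a homoclinic tangency for that equation by a Melnikov analysis. The attractors then come from the theory of Hénon-like maps [MV, BY, BV, WY], a route also taken for the Rössler system in [Cab]. Section 4 treats two space dimensions.

We write $\langle\cdot\rangle$ for the spatial mean. The integer $R$ is an arbitrarily large, fixed order of differentiability. Estimates written with $O(\cdot)$ hold on compact sets together with their derivatives up to order $R$, in both variables and parameters. In Section 2 they are uniform in $\epsilon\in(0,1]$.

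## 2 Local Theory

The local theory takes place near the amplitude at which a plane wave loses stability to the mode $\cos x$. Three directions are neutral there: the amplitude of the plane wave, its phase, and the critical mode.

### 2.1 Change of Coordinates

The following constants extend analytically to $\epsilon=0$:

$$\rho=\frac{1+\epsilon^2}{2},\quad n_1=\frac{3-\epsilon^2}{2},\quad n_2=\frac{6-\epsilon^2}{6}n_1,\quad T=\frac{n_1}{n_2+\epsilon^2}=\frac{6(3-\epsilon^2)}{18+3\epsilon^2+\epsilon^4},$$

$$\Theta_0=-\epsilon^{-1}\arctan(\epsilon T),\qquad C=\cos\epsilon\Theta_0 .$$

Note that $6/11\le T\le1$. Put $\bar q=\sqrt{\rho/2}\,e^{\psi}$ and $f=\beta\sqrt{2/\rho}$. Then

$$\psi_t=(i+\epsilon)(\psi_{xx}+\psi_x^2)+i(\rho e^{2\operatorname{Re}\psi}-2\omega^2)-\epsilon\alpha+\epsilon fe^{-\psi}.\tag{2.1}$$

Write

$$\psi=\epsilon^2M+i\epsilon\Theta+v,\qquad v=(\epsilon p+i\epsilon^2r)\cos x+\epsilon^2W,$$

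where $M,\Theta,p,r$ are real and $W$ contains the modes $\cos kx$, $k\ge2$. Set

$$\tau=\epsilon t,\qquad 2\omega^2=\rho+\epsilon^2D,\qquad fC-\alpha=\epsilon^2\chi .$$

With $E=\epsilon fe^{-\epsilon^2M-i\epsilon\Theta}$, and with $\Pi$ the projection onto functions of zero mean, (2.1) becomes

$$\epsilon^3M_\tau=\operatorname{Re}\langle(i+\epsilon)v_x^2+Ee^{-v}\rangle-\epsilon\alpha,\tag{2.2}$$

$$\epsilon^2\Theta_\tau=\operatorname{Im}\langle(i+\epsilon)v_x^2+Ee^{-v}\rangle+\rho e^{2\epsilon^2M}\langle e^{2\operatorname{Re}v}\rangle-\rho-\epsilon^2D,\tag{2.3}$$

$$\epsilon v_\tau=(i+\epsilon)v_{xx}+\Pi\big[(i+\epsilon)v_x^2+i\rho e^{2\epsilon^2M+2\operatorname{Re}v}+Ee^{-v}\big].\tag{2.4}$$

We regard $f,\chi,D$ as variables with zero time derivative. Let $O$ be the equilibrium at which $\Theta=\Theta_0$ and all other variables vanish.

**Lemma 2.1.** *The linearization at $O$ is*

$$M_\tau=\chi,\quad \Theta_\tau=2\rho M-D+CTf,\quad p_\tau=r-p,\quad r_\tau=p-r,$$

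$$W_\tau=W_{xx}+i\epsilon^{-1}(W_{xx}+2\rho\operatorname{Re}W).$$

*The nonlinear terms are smooth from $H^2$ to $H^1$ near $O$, with bounds independent of $\epsilon$.*

*Proof.* The right sides of (2.2)–(2.4) are analytic in $\epsilon$. So we only have to check that the nonlinear terms are divisible by the required powers of $\epsilon$.

For (2.2) and (2.3), use $(i+\epsilon)\langle v_x^2\rangle=i\epsilon^2p^2/2+O(\epsilon^3)$, together with the fact that $\langle e^{-v}\rangle-1$, $\langle e^{2\operatorname{Re}v}\rangle-1$ and $\cos\epsilon\Theta-C$ are $O(\epsilon^2)$.

In the $\cos x$ component of (2.4), $v_x^2$ contributes $O(\epsilon^3)$. The term $Ee^{-v}$ contributes $O(\epsilon^2)$, with imaginary part $O(\epsilon^3)$. The remaining exponential contributes $i(1+\epsilon^2)\epsilon p+O(\epsilon^3)$, and its leading part cancels the term $-i\epsilon p$ coming from $v_{xx}$.

In the higher modes, the only nonlinear term of order $\epsilon^2$ is $i\epsilon^2p^2(\sin^2x+\cos^2x)$. It is constant in $x$, so $\Pi$ removes it. ∎

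**Remark 2.1.** The last cancellation is the reason for using the logarithm of $q$. It allows the damping $\alpha$ to be chosen independently of $\epsilon$.

### 2.2 Center Manifold

**Lemma 2.2.** *In a neighborhood of $O$ of size independent of $\epsilon$, there is a locally invariant manifold $W^c$ of the form*

$$r=p\,(1+h(M,\Theta,p)),\qquad W=W(M,\Theta,p).$$

*The functions $h$ and $W$ are $C^R$, also in $(f,\chi,D)$, with bounds independent of $\epsilon$. The manifold contains the $x$-independent states and is symmetric under $x\mapsto x+\pi$, so $h$ is even in $p$.*

*Fix the parameters, and let $\mathcal U$ be a forward invariant open subset of $W^c$ sufficiently close to $O$. Then there are an open set $\mathcal O\supset\mathcal U$ in $H^2$ and a $C^1$ submersion $\pi:\mathcal O\to\mathcal U$ such that the solutions starting at $q$ and at $\pi q$ approach each other exponentially.*

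*Proof.* Let $(a+ib)\cos kx$ be a mode of $W$. Under the linear flow, $(1-2\rho/k^2)a^2+b^2$ decays exactly like $e^{-2k^2\tau}$, and $1-2\rho/k^2\ge1/2$. Also $r-p$ decays like $e^{-2\tau}$. On the stable subspace the semigroup is therefore bounded by a constant times $e^{-2\tau}$ on $H^2$, and by a constant times $(1+\tau^{-1/2})e^{-2\tau}$ from $H^1$ to $H^2$. On the center subspace it grows polynomially.

These bounds and those of Lemma 2.1 are independent of $\epsilon$, and they are all that the Lyapunov–Perron construction uses [Hen, VI]. Apply that construction after a symmetric cut-off of the nonlinearity. This gives $W^c$.

For the cut-off system, let $S^\tau$ be the semiflow, $\phi^\tau$ the flow on $W^c$, and $P$ the projection onto $W^c$ along the stable subspace. By Gronwall's inequality, $S^\tau-PS^\tau$ and its first derivative are $O(e^{-\tau})$. If the cut-off radius is small, the first derivative of $S^\tau$ and the first two derivatives of $\phi^{\pm\tau}$ are $O(e^{\tau/10})$. Hence $\pi=\lim_{j\to\infty}\phi^{-j}PS^j$ converges in $C^1$ and has the stated tracking property. It is the identity on $W^c$, so it is a submersion nearby. Solutions starting close enough to $\mathcal U$ never meet the cut-off. ∎

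### 2.3 The Reduced Equations

On the half $p>0$ of $W^c$, use $Z=pr$ in place of $p$. Put

$$\theta=\epsilon\Theta,\qquad \Sigma=\epsilon^{-1}\sin\theta,\qquad \Phi=\epsilon^{-2}(\cos\theta-C).$$

Let $O_j$ denote terms of order at least $j$ in $(M,Z,f,\chi,D)$, with coefficients depending on $\Theta$.

**Lemma 2.3.** *The flow on $W^c$ satisfies*

$$M_\tau=\chi+f\Phi-\rho Z-M(f\cos\theta+2\rho^2Z)+\mathcal R+O_3,\tag{2.5}$$

$$\Theta_\tau=2\rho M-D-f\Sigma+2\rho Z+O_2,\tag{2.6}$$

$$\frac{Z_\tau}{2Z}=2\rho M+(2-n_2)\rho Z-f\cos\theta+(n_1-1)f\Sigma+O_2,\tag{2.7}$$

*where $\mathcal R$ is quadratic in $(Z,f,\chi,D)$ and independent of $M$.*

*Proof.* The linearization at an $x$-independent state preserves Fourier modes. So $h=O_1$, and the leading term of $W$ is $p^2W_2\cos2x$. Using $(i+\epsilon)(1+i\epsilon)=2i\rho$, the $\cos 2x$ component of (2.4) gives

$$4(i+\epsilon)W_2-2i\rho\operatorname{Re}W_2=\epsilon\rho,\qquad\text{so}\qquad W_2=\frac{\epsilon^2}{6}+i\frac{\epsilon(\epsilon^2-3)}{24}.$$

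The cubic term in the $\cos x$ component of (2.4) is $i\rho\epsilon^3p^3(4W_2+2\operatorname{Re}W_2+1)$. Therefore

$$p_\tau/p=h+\tfrac16\rho\epsilon^2(3-\epsilon^2)Z-f(\cos\theta+\epsilon^2\Sigma)+O_2,$$

$$r_\tau/r=-h+4\rho M+\rho(1+\epsilon^2)Z-f(\cos\theta-\Sigma)+O_2 .$$

Adding these gives (2.7). Their difference equals $h_\tau+O_2$. Since $M_\tau$ has no term linear in $M$, neither has $h_\tau$. Hence the coefficient of $M$ in $h$ is $2\rho$.

The mode $\cos x$ contributes

$$\tfrac12p^2-pr-\tfrac12\epsilon^2r^2=-\rho Z(1+h)+O_3$$

to $\epsilon^{-3}\operatorname{Re}\langle(i+\epsilon)v_x^2\rangle$. The contribution of $W$ is a multiple of $Z^2$ up to $O_3$. This gives (2.5). In (2.3), the terms $v_x^2$ and $e^{2\operatorname{Re}v}$ each contribute $\epsilon^2\rho Z$ to leading order, which gives (2.6). ∎

### 2.4 The Limit Equation

The limit of the reduced flow as $\alpha\to0$ is

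$$y'''+cy''+(A+y)y'+By+by^2=0,\tag{2.8}$$

where

$$b=\frac{n_1}{2C(1+2T)},\qquad c=C\Big(2-\frac{\epsilon^2n_1T}{6}\Big).\tag{2.9}$$

**Proposition 2.4.** *Fix compact sets of $(y,y',y'')$ and of $(A,B)$. For all small $\alpha$, uniformly in $\epsilon$, there is a map $(A,B)\mapsto(\beta,\omega)$ with the following properties.*

1. *In suitable coordinates on part of $W^c$, and after a constant change of the time unit, the vector field is that of (2.8) up to $O(\alpha)$.*
2. *The map is a local diffeomorphism wherever $B\ne0$.*
3. *One has*
$$\omega^2=\frac{1+\epsilon^2}{4}+O(\epsilon^2\alpha),\qquad \frac{\alpha\omega}{\beta}=C\Big(1-\frac{\epsilon^2T}{2}\Big)+O(\epsilon^2\alpha).\tag{2.10}$$

*Proof.* Put

$$M=f\mu,\quad \rho Z=fY,\quad Y=e^{2(\Theta+S)},\quad \chi=f\hat\chi,\quad D=fd,\quad s=f\tau .$$

For fixed $\alpha$, the parameters are $(\hat\chi,d)$, and $f=\alpha/(C-\epsilon^2\hat\chi)$. This is comparable to $\alpha$ in the range used below. Lemma 2.3 gives

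$$\begin{aligned}f\mu_s&=\hat\chi+\Phi-Y-f\mu(\cos\theta+2\rho Y)+f\hat{\mathcal R}+O(\alpha^2),\\ \Theta_s&=2\rho\mu-d-\Sigma+2Y+O(\alpha),\\ S_s&=d-n_2Y+n_1\Sigma-\cos\theta+O(\alpha),\end{aligned}\tag{2.11}$$

where $\hat{\mathcal R}=O(1)$ does not depend on $\mu$.

*Equilibria.* Let $Y_0=CT/2$. For $(\Theta_*,Y_*)$ near $(\Theta_0,Y_0)$, the implicit function theorem gives $\mu_*,\hat\chi,d$ for which $(\mu_*,\Theta_*,S_*)$ is an equilibrium of (2.11). Introduce the variables

$$\Theta=\Theta_*+fy,\qquad \mu=\mu_*+fP,\qquad S=S_*+f^2\sigma .$$

In the variables $(y,P,\sigma)$ the Jacobian matrix at the equilibrium is, up to $O(\alpha)$,

$$\begin{pmatrix}4Y-\cos\theta&2\rho&0\\ A_1&-\cos\theta-2\rho Y&-2Y\\ B_1&B_2&-2n_2Y\end{pmatrix}.$$

The entries are evaluated at $(\Theta_*,Y_*)$, and

$$A_1=-\frac{\Sigma+2Y}{f}+O(1),\quad B_1=\frac{n_1\cos\theta+\epsilon^2\Sigma-2n_2Y}{f}+O(1),\quad B_2=O(1).$$

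Define $A$ and $B$ as the coefficients of $\lambda$ and of $1$ in the monic characteristic polynomial of the exact Jacobian. Then

$$fA=2\rho(\Sigma+2Y)+O(\alpha),\qquad fB=4\rho Y\big[n_1\cos\theta+(n_2+\epsilon^2)\Sigma\big]+O(\alpha).$$

The leading terms vanish at $(\Theta_0,Y_0)$, where $\Sigma=-CT$. Their Jacobian there is invertible, because the bracket depends only on $\Theta$ and has derivative $C(n_2+\epsilon^2+\epsilon^2n_1T)>0$.

We may therefore prescribe $(A,B)$ in any compact set, with $(\Theta_*,Y_*)=(\Theta_0,Y_0)+O(\alpha)$. Then $A_1$ and $B_1$ are $O(1)$, and $\hat\chi=Y_0+O(\alpha)$. This defines the parameter map and gives (2.10).

If $B\neq0$, the equilibrium is nondegenerate. A variation of $(A,B)$ that fixes $(\hat\chi,d)$ to first order then fixes $(\Theta_*,Y_*)$ to first order, so it is zero. This proves claim 2.

*Expansion.* Taylor expansion of (2.11) gives, up to $O(\alpha)$,

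$$\begin{aligned}y'&=C(2T-1)y+2\rho P,\\ P'&=A_1y-C(1+\rho T)P-CT\sigma-\tfrac12C(1+2T)y^2,\\ \sigma'&=B_1y+B_2P-n_2CT\sigma+\tfrac12C(\epsilon^2+\epsilon^2n_1T-2n_2T)y^2 .\end{aligned}$$

Since $\rho CT$ is bounded away from zero, we can use $(y,y',y'')$, computed from this truncated system, as coordinates. The trace of the linear part is $-c$. Eliminating $P$ and $\sigma$ gives, up to $O(\alpha)$,

$$y'''+cy''+Ay'+By+2\rho C(1+2T)yy'+\rho C^2T(n_2+\epsilon^2+\epsilon^2n_1T)y^2=0 .$$

The last coefficient is $\rho n_1C^2(1+\epsilon^2T^2)=\rho n_1$. Taking $2\rho C(1+2T)y$ as the new unknown gives (2.8). ∎

**Lemma 2.5.** *For $0\le\epsilon\le1$ one has $b>0$ and $16/3<c/b<12$.*

*Proof.* Positivity of $b$ is clear. With $z=\epsilon^2$,

$$\frac cb=\frac{2(2-zn_1T/6)(1+2T)}{n_1(1+zT^2)} .$$

The upper bound follows from $T\le1\le n_1$, where at least one inequality is strict. After clearing denominators, the lower bound reads

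$$3888-9234z+9315z^2-2799z^3+369z^4+5z^5>0 .$$

On $[0,1]$ this polynomial is at least $3888-9234z+6516z^2$, which has negative discriminant. ∎

## 3 Global Theory

Throughout this section $b>0$ and $16/3<c/b<12$. For large negative $A$, equation (2.8) is a perturbation of an integrable equation with a family of homoclinic loops. We compute the return map near one of these loops, and then find a tangency for the limit of that map.

### 3.1 Melnikov Integrals

Put $A=-\delta^{-2}$ and $B=\delta^{-2}\hat B$. Multiply $y$ by $\delta^2$ and divide time by $\delta$. Then (2.8) becomes

$$y'''+(y-1)y'=-\delta G,\qquad G=cy''+\hat By+by^2 .\tag{3.1}$$

Define

$$I=y''+\tfrac12y^2-y,\quad w=\sqrt{1+2I},\quad u=y-1+w,\quad H=\tfrac12y'^2-\tfrac12wu^2+\tfrac16u^3 .$$

Then $y''=wu-u^2/2$ and

$$I'=-\delta G,\qquad H'=\delta uG .$$

For $\delta=0$ and each $I$ near $0$, the point $u=y'=0$ is a saddle with exponents $\pm\sqrt w$. It has the homoclinic loop $u=3w\operatorname{sech}^2(\sqrt w\,t/2)$. On this loop

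$$G=cu''+bu^2+(\hat B+2b(1-w))u+G_0,\qquad G_0=\hat B(1-w)+b(1-w)^2,$$

and

$$\int u=12w^{1/2},\quad \int u^2=24w^{3/2},\quad \int u^3=\tfrac{288}5w^{5/2},\quad \int u'^2=\tfrac{24}5w^{5/2}.$$

The Melnikov function is therefore

$$\mathcal M(I,\hat B)=\int uG\,dt=12\sqrt w\,\Big[\tfrac15(24b-2c)w^2+2w(\hat B+2b(1-w))+G_0\Big].$$

We also need the drift along the line of saddles, $g(I,\hat B)=-G_0/\sqrt w$.

**Lemma 3.1.** *Let $\hat B_0=(c-12b)/5<0$. At $(I,\hat B)=(0,\hat B_0)$ one has $\mathcal M=g=0$ and*

$$\partial_I\mathcal M=-\tfrac{12}5(3c-16b)<0,\qquad N:=-\int G\,dt=-\tfrac{12}5(c-2b)<0 .$$

*Along the curve $\mathcal M=0$, the function $g$ has nonzero derivative with respect to $\hat B$ at this point.*

*Proof.* Substitute $w=1$. For the last claim, use $\partial_{\hat B}\mathcal M=24$, $\partial_Ig=\hat B_0\neq0$ and $\partial_{\hat B}g=0$. ∎

### 3.2 The Return Map

The limit of the return map is a separatrix map in the sense of [ZF]. On $X+J>0$ define the area preserving map

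$$F_a(X,J)=\big(X+J,\ J-a-\log(X+J)\big).\tag{3.2}$$

**Lemma 3.2.** *Fix compact sets of $(X,J)$ in this domain and of $a$. For small $\delta$ there are a change of parameter $\hat B=\hat B_\delta(a)$, which tends to $\hat B_0$, and coordinates $(X,J)$ on a cross-section of (3.1), in which the return map tends to $F_a$ in $C^R$ as $\delta\to0$. The convergence includes derivatives in $a$.*

*Proof.* Let $L=|\log\delta|$.

*Step 1: coordinates.* Near the saddles put

$$\xi=\frac{u\sqrt{w-u/3}+y'}{\sqrt2},\qquad \eta=\frac{u\sqrt{w-u/3}-y'}{\sqrt2}.$$

Then $H=-\xi\eta$. For $\delta=0$, the line of saddles is normally hyperbolic, with unstable manifold $\eta=0$ and stable manifold $\xi=0$. By [Fen], these manifolds persist and depend on $(\delta,\hat B)$ with any prescribed finite smoothness. Straighten them by a change of $(\xi,\eta)$ that is the identity at $\delta=0$. Then divide the vector field by the positive function $\xi'/\xi$.

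Now $\xi'=\xi$. The product $Q=\xi\eta$ is conserved at $\delta=0$ and its zero set is invariant, so $Q'=\delta Qa_1$ with $a_1$ smooth. Also

$$I'=\delta\big[g(I)+g_1(\xi,I)+g_2(\eta,I)+Qg_3+O(\delta)\big],\qquad g_1(0,I)=g_2(0,I)=0 .$$

Replace $I$ by

$$\sigma=I-\delta\int_0^\xi g_1(z,I)\frac{dz}{z}+\delta\int_0^\eta g_2(z,I)\frac{dz}{z}.$$

We obtain, with smooth $a_j$,

$$\xi'=\xi,\qquad Q'=\delta Qa_1,\qquad \sigma'=\delta g(\sigma)+\delta Qa_2+\delta^2a_3 .\tag{3.3}$$

Fix a small $\xi_0>0$. Use $(Q,\sigma)$ as coordinates on both the entry section $\eta=\xi_0$ and the exit section $\xi=\xi_0$.

*Step 2: passage near the saddles.* Suppose the entry value satisfies $\delta^3\le Q_{\rm in}\le\delta$. Take $t=\log\xi$ as time and $\ell=\log Q$ as unknown, so that $\xi=e^t$ and $\eta=e^{\ell-t}$. During the passage, the derivatives of the $a_j$ in $(t,\ell,\sigma,\hat B)$ are bounded. The passage lasts $\log(\xi_0^2/Q_{\rm in})=O(L)$, and $\delta L\to0$. Gronwall's inequality for (3.3) and its variational equations gives

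$$\log Q_{\rm out}=\log Q_{\rm in}+O(\delta L),\qquad \sigma_{\rm out}=\sigma_{\rm in}+\delta g(\sigma_{\rm in})\log\frac{\xi_0^2}{Q_{\rm in}}+O(\delta^2L^2).\tag{3.4}$$

These estimates hold in $C^R$ with respect to $(\log Q_{\rm in},\sigma_{\rm in},\hat B)$.

*Step 3: passage along the loop.* The map from the exit section to the entry section is smooth, and it is the identity at $\delta=0$. So it has the form

$$Q_{\rm in}=Q+\delta\mathcal F(Q,\sigma),\qquad \sigma_{\rm in}=\sigma+\delta\mathcal G(Q,\sigma).\tag{3.5}$$

At $\delta=0$ we have $\mathcal F(0,\sigma)=-\mathcal M(\sigma,\hat B)$. To see this, write $Q=-H+\delta Q_1+O(\delta^2)$. The function $Q_1$ vanishes at the saddles. By (3.3), its derivative along the unperturbed separatrices is $uG$ in the original time. Its values on the two sections thus supply the two tails of the integral $\int uG\,dt$.

Similarly, write $\sigma=I+\delta\sigma_1$. Where $g=0$, the derivative of $\sigma_1$ along the separatrices is $G$. Hence $\mathcal G(0,0)=N$ at $(\delta,\hat B)=(0,\hat B_0)$.

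*Step 4: rescaling.* By Lemma 3.1, $\mathcal F(0,\cdot)$ has a simple zero $\sigma_0(\delta,\hat B)$. Put

$$m=\partial_\sigma\mathcal F(0,\sigma_0)>0,\qquad N_0=\mathcal G(0,\sigma_0)<0,\qquad k=g(\sigma_0).$$

By the same lemma, $k$ can replace $\hat B$ as the parameter, on an interval about $0$ independent of $\delta$. For $k>0$ define

$$a=-\frac{N_0}{k}-\log\frac{\xi_0^2}{\delta^2mk}.$$

As a function of $1/k$, in the range where $1/k$ is comparable to $L$, $a$ has derivative $|N|+o(1)$ and bounded higher derivatives. So any compact set of values of $a$ is attained, with $1/k\sim2L/|N|$ and with bounded derivatives of $1/k$ in $a$.

Finally put $Q=\delta^2mkX$ and $\sigma=\sigma_0+\delta kJ$. Then (3.5) gives

$$Q_{\rm in}=\delta^2mk\,(X+J+O(\delta)),\qquad g(\sigma_{\rm in})=k+O(\delta).$$

Step 2 therefore applies. Substituting in (3.4) yields (3.2), with an error bounded in $C^R$ by $\delta$ times a power of $L$. ∎

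### 3.3 A Homoclinic Tangency

In the coordinates $(X_j,X_{j+1})=(X,X+J)$, the orbits of $F_a$ are the solutions of

$$X_{j+1}-2X_j+X_{j-1}=-a-\log X_j .\tag{3.6}$$

Formally, $X_0=0$ and $X_1=z$ give $X_2=2z-\log z-a$. This has a double zero at $z=1/2$ when $a=a_*:=1+\log2$. We realize this double zero as a tangency by joining long orbit segments at points where $X$ is exponentially small. The construction is in the spirit of the anti-integrable limit [AA].

**Lemma 3.3.** *For large $n$, the map $F_a$ has a saddle orbit of period $n$ for $a$ near $a_*$. At some $a$ near $a_*$ its stable and unstable manifolds have a quadratic tangency, which unfolds generically with $a$.*

*Proof. Long segments.* Let $p,p',a$ be complex, with $|p|,|p'|,|a-a_*|\le1$. The solutions of (3.6) for $0<j<n$ with $X_0=p$ and $X_n=p'$ are given by

$$X_j=p\Big(1-\frac jn\Big)+p'\frac jn+\sum_{i=1}^{n-1}K_{ji}(a+\log X_i).$$

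Here $K_{ji}\ge0$ is the discrete Green function, and $\sum_iK_{ji}=\pi_j:=j(n-j)/2$.

Write $X_j=\pi_jY_j\log n$ with $|Y_j-3/2|\le1$. Since $(n-1)/2\le\pi_i\le n^2/8$, the numbers $(a+\log X_i)/\log n$ lie within $o(1)$ of $[1,2]$. The equation for $(Y_j)$ is therefore a fixed point problem on this polydisc, with Lipschitz constant at most $2/\log n$. Its solution is holomorphic in $(p,p',a)$, and positive for real data.

Put $V(p,p',a)=X_1-p$. For large $n$,

$$\operatorname{Re}V\ge n,\qquad |V|\le2n\log n .$$

By reversibility of (3.6), $X_{n-1}-p'=V(p',p,a)$.

*Joining segments.* Segments with successive endpoints $p_i$ form an orbit exactly when

$$p_i=\exp\big[-a-V(p_i,p_{i+1},a)-V(p_i,p_{i-1},a)\big].\tag{3.7}$$

The right side is holomorphic and bounded by $e^{-2n}$ on the unit polydisc. By Cauchy's estimates it is a contraction on the polydisc of radius $1/2$. For real $a$ we obtain a constant solution $p_i=p_*\in(0,e^{-2n}]$, that is, an orbit of period $n$.

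Linearizing (3.7) shows that its multipliers $\Lambda^{\pm1}$ satisfy

$$(\Lambda+\Lambda^{-1})\,\partial_2V=-(p_*^{-1}+2\partial_1V).$$

The derivatives of $V$ are $O(n\log n)$, so $|\Lambda+\Lambda^{-1}|>2$. The orbit is a saddle.

*The invariant manifolds.* Let $|z-1/2|\le1/4$. Solve (3.7) for $i<0$, together with

$$p_0=\exp\big[-a-(z-p_0)-V(p_0,p_{-1},a)\big].$$

This last equation is (3.6) at the point $X_0=p_0$, with $X_1=z$. The same contraction argument gives a holomorphic solution $p_0=\varphi_n(z,a)$ with $|\varphi_n|\le e^{1-n}$. It also shows that $p_i\to p_*$ geometrically as $i\to-\infty$.

For real data $\varphi_n>0$, and the points $(\varphi_n(z,a),z)$ form an arc of the unstable manifold. Its image under $F_a$ is the arc

$$\big(z,\ 2z-\log z-a-\varphi_n(z,a)\big).$$

By reversibility, the points $(z,\varphi_n(z,a))$ form an arc of the stable manifold. The signed distance between these two arcs is

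$$2z-\log z-a-2\varphi_n(z,a).$$

By Cauchy's estimates, $\varphi_n\to0$ with all derivatives. So this function has a nondegenerate minimum near $z=1/2$. The minimum value crosses zero near $a=a_*$ with speed close to $-1$. ∎

**Proposition 3.4.** *There are parameters $(A,B)$ with $B\neq0$ at which (2.8) has a saddle periodic orbit with a quadratic homoclinic tangency. The tangency unfolds generically with $B$, and the multipliers satisfy*

$$1<-\frac{\log|\Lambda_s|}{\log|\Lambda_u|}<1+\frac1R .\tag{3.8}$$

*Proof.* Fix $n$ as in Lemma 3.3. The periodic orbit, its local invariant manifolds and the finitely many iterates leading to the tangency lie in a compact part of the domain of $F_a$. A generically unfolding quadratic tangency persists under small $C^R$ perturbations of the family. By Lemma 3.2, it is present in (3.1) for small $\delta$, with $\hat B$ near $\hat B_0\ne0$.

The ratio in (3.8) tends to $1$ as $\delta\to0$, because $F_a$ preserves area. It exceeds $1$ because (3.1) has constant divergence $-\delta c<0$, which gives $|\Lambda_s\Lambda_u|<1$. ∎

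### 3.4 Statement of the Main Theorem

We use the following known result. The attractors are due to Mora and Viana [MV]. The SRB measure and the statement on its basin are due to [BY, BV] and, in the setting of homoclinic bifurcations, to Wang and Young [WY, Section 1 and Appendix A.2].

**Theorem 3.5.** *There is an integer $R$ with the following property. Let a $C^R$ one-parameter family of three-dimensional flows have a saddle periodic orbit satisfying (3.8), with a quadratic homoclinic tangency that unfolds generically at the parameter value $0$. Then every neighborhood of $0$ contains a set of parameters of positive Lebesgue measure for which the flow has an attractor near the tangency. The attractor carries an ergodic SRB measure, and it has a forward invariant open neighborhood in which Lebesgue almost every point is generic for that measure.*

The cited results are stated for maps. They use only the return map near the saddle and the transition map along the homoclinic orbit. The first inequality in (3.8) is their dissipativity condition. The two inequalities together exclude resonances of order at most $R$, so Sternberg's theorem with parameters provides the linearizing coordinates they require.

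**Theorem 3.6 (Main Theorem).** *There is $\alpha_0>0$ such that the following holds for every $\epsilon\in(0,1]$ and every $\alpha\in(0,\alpha_0)$. There is a $C^1$ arc $\Gamma$ in the region $\{\tfrac12<\omega<1,\ \alpha\omega<\beta\}$ of the $(\beta,\omega)$-plane, located by (2.10). Every smooth path crossing $\Gamma$ transversally contains a set of positive length at whose points (1.1) has a strange attractor. That is, there are a compact invariant set $\mathcal A\subset H^2$, an open neighborhood $\mathcal O$ of $\mathcal A$, and an ergodic invariant probability measure $\nu$ on $\mathcal A$ such that:*

1. *Every solution starting in $\mathcal O$ converges to $\mathcal A$.*
2. *The measure $\nu$ has a positive Lyapunov exponent, and its conditional measures on unstable manifolds are absolutely continuous.*
3. *For almost every $q(0)\in\mathcal O$, with respect to any nondegenerate Gaussian measure on $H^2$, and for all continuous $\varphi:H^2\to\mathbb R$,*
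$$\lim_{t\to\infty}\frac1t\int_0^t\varphi(q(s))\,ds=\int\varphi\,d\nu .$$

*In particular, the set of $(\beta,\omega)$ for which (1.1) has a strange attractor is not a Lebesgue null set.*

*Proof.* Take $R$ from Theorem 3.5, and let $\epsilon_0\in[0,1]$. By Lemma 2.5, Proposition 3.4 applies to (2.8) with the coefficients $b(\epsilon_0),c(\epsilon_0)$.

Near the tangency, the extremal signed distance between the invariant manifolds is a $C^1$ function of $(A,B)$ with nonzero $B$-derivative. Its zero set is an arc of quadratic tangencies, and these unfold generically along every transversal path. This property and (3.8) persist under $C^R$-small perturbations of the family.

By Proposition 2.4, they therefore hold for the flow on $W^c$ whenever $\epsilon>0$ is near $\epsilon_0$ and $\alpha$ is small. Compactness of $[0,1]$ gives a single $\alpha_0$. Since $B\ne0$, the arc is carried diffeomorphically to an arc $\Gamma$ in the $(\beta,\omega)$-plane. After decreasing $\alpha_0$, the estimates (2.10) and $T\ge6/11$ place $\Gamma$ in the stated region.

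Theorem 3.5 now gives $\mathcal A$, $\nu$ and a forward invariant neighborhood $\mathcal U$ in $W^c$. Lemma 2.2 gives $\mathcal O$ and $\pi$. The directions transverse to $W^c$ are contracted, so claims 1 and 2 follow.

The limit in claim 3 holds whenever $\pi q(0)$ lies outside a Lebesgue null Borel set $\mathcal N\subset\mathcal U$. The Cameron–Martin space of a nondegenerate Gaussian measure is dense. Near any point of $\mathcal O$ we can therefore choose a three-dimensional subspace $E$ of it on which $D\pi$ is invertible. Locally, $\pi^{-1}\mathcal N$ meets each translate of $E$ in a Lebesgue null set. The conditional measures of the Gaussian on these translates have densities. Hence $\pi^{-1}\mathcal N$ is Gaussian null.

The last assertion follows from Fubini's theorem. ∎

**Remark 3.1.** By the Newhouse–Robinson theorem [Rob], the same tangency produces parameters near $\Gamma$ at which (1.1) has infinitely many stable time-periodic solutions.

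**Remark 3.2.** The attractors have small amplitude: the $\cos x$ component of $q$ is of order $\epsilon\sqrt\alpha$. That component keeps its sign, so the shift $x\mapsto x+\pi$ gives a second attractor. We do not prove that the large attractors seen numerically, on which the hump jumps between the center and the edge of the interval, are strange. The next section shows that in two dimensions such jumping does occur on a small attractor, for an open set of parameters.

## 4 Two Space Dimensions

Without viscosity, the damped and driven equation is the Lugiato–Lefever equation [LL],

$$u_t=i(\nabla^2u+|u|^2u-\Omega u)-\gamma u+F .\tag{4.1}$$

Let $u$ be even in $x_1$ and $x_2$, with periods $2\pi$ and $2\pi/\varkappa$. We will reduce (4.1) to the Shimizu–Morioka system

$$\dot x=y,\qquad \dot y=x-\lambda y-x\zeta,\qquad \dot\zeta=-a\zeta+x^2 .\tag{4.2}$$

By a computer-assisted theorem of Capiński, Turaev and Zgliczyński [CTZ], there are $a,\lambda>0$ for which (4.2) has a Lorenz attractor. This attractor persists under small smooth perturbations. The use of (4.2) as a normal form goes back to [SST]; see also [KKST].

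**Theorem 4.1.** *For every sufficiently small $\gamma>0$ there is a nonempty open set of $(\Omega,F,\varkappa)$, near $(-\frac12,\frac1{\sqrt2},1)$, for which (4.1) has a Lorenz attractor. It lies on a three-dimensional invariant manifold and attracts an open subset of $H^2$. Its two lobes are exchanged by $x_1\mapsto x_1+\pi$.*

*Proof. The linear problem.* Let $u_0$ be a constant solution, and put $\rho=|u_0|^2$ and $D=\Omega-\rho$. Then $F^2=\rho(\gamma^2+D^2)$. Near $(\rho,D)=(\frac12,-1)$ we may use $(\rho,D)$ in place of $(\Omega,F)$. With $u=u_0e^v$,

$$v_t=i(\nabla^2v+\nabla v\cdot\nabla v)+i\rho(e^{2\operatorname{Re}v}-1)+(\gamma+iD)(e^{-v}-1).$$

On a mode of wave number $k$, put $Q=k^2+D$. The real and imaginary parts evolve by the matrix

$$\begin{pmatrix}-\gamma&Q\\2\rho-Q&-\gamma\end{pmatrix}.$$

Take $\varkappa=1$, $2\rho=\sqrt{1+4\gamma^2}$ and $D=\rho-\frac32$. The modes $\cos x_1$ and $\cos x_2$ have $Q=Q_-:=\rho-\frac12$, and the mode $\cos x_1\cos x_2$ has $Q=Q_+:=\rho+\frac12$. Each of the three has eigenvalues $0$ and $-2\gamma$. On every other mode, the definite form $(Q-2\rho)(\operatorname{Re}v)^2+Q(\operatorname{Im}v)^2$ decays like $e^{-2\gamma t}$.

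Equation (4.1) is semilinear in $H^2$. It therefore has an attracting three-dimensional center manifold, with $C^R$ bounds uniform for nearby parameters [VI]. The Taylor coefficients of the reduced field involve finitely many modes, so they are smooth in the parameters.

Let $X,Y,Z$ be the coordinates along the critical eigenfunctions in the modes $\cos x_1$, $\cos x_1\cos x_2$, $\cos x_2$. By the two half-period symmetries, the reduced field is

$$\dot X=XF_1+YZG_1,\qquad \dot Y=YF_2+XZG_2,\qquad \dot Z=ZF_3+XYG_3,$$

up to a remainder of arbitrarily high order. Here $F_j,G_j$ are polynomials in $X^2,Y^2,Z^2$. The eigenvalues $\mu_j=F_j(0)$ are independent parameters, because

$$2\gamma\,d\mu_1=dD+2Q_-d\rho,\quad 2\gamma\,d\mu_2=-dD-d\varkappa^2+2Q_+d\rho,\quad 2\gamma\,d\mu_3=dD+d\varkappa^2+2Q_-d\rho .$$

*Signs of the coefficients.* As $\gamma\to0$, the critical part of $v$ tends to

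$$iX\cos x_1+Y\cos x_1\cos x_2+iZ\cos x_2 .$$

The three spectral projections, multiplied by $2\gamma$, tend to the real, imaginary and real parts of the respective Fourier coefficients. The nonlinearity tends to

$$i\big[\nabla v\cdot\nabla v+(\operatorname{Re}v)^2-\tfrac12v^2\big]+i\big[\tfrac16v^3+\tfrac23(\operatorname{Re}v)^3\big]+\cdots .$$

The quadratic terms give $2\gamma(G_1,G_2,G_3)(0)\to(-\frac12,1,-\frac12)$.

For $X=Y=0$, the second order part of $v$ is $Z^2(\frac18+\frac38\cos2x_2)$ in the limit. Put $\kappa=-\partial F_3/\partial(Z^2)$ at $0$. Then $-2\gamma\kappa\to-\frac34+\frac5{16}+\frac18=-\frac5{16}$.

Fix $\gamma$ so small that $G_1,G_3<0<G_2$ at $0$ and $\kappa>0$. Put $g=\sqrt{-G_1G_2}$ at $0$.

*Rescaling.* Let $z>0$ be small and $\eta=2\kappa z^2/a$. By the implicit function theorem, choose the $\mu_j$ so that, at the point $(X,Y,Z)=(0,0,z)$,

$$F_3=0,\qquad F_{1,2}=-\tfrac12\lambda\eta\mp\sqrt{\tfrac14\lambda^2\eta^2+\eta^2-z^2G_1G_2}\,.$$

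The linearization in $(X,Y)$ at that point then has trace $-\lambda\eta$ and determinant $-\eta^2$. The $Z$-derivative of this determinant is $2g^2z+O(z^2)$.

Replace $Y$ by $V=XF_1+YZG_1$, and consider the region

$$X=O(z^{5/2}),\qquad V=O(z^{9/2}),\qquad Z-z=O(z^3).$$

There $Y=gX/G_1+O(z^{7/2})$. Apart from the negligible Taylor remainder, $\dot X=V$ and

$$\dot V=\eta^2X-\lambda\eta V-2g^2z(Z-z)X+O(z^{15/2}),$$

$$\dot Z=-a\eta(Z-z)+g\frac{G_3}{G_1}X^2+O(z^6).$$

Use the time $\eta t$ and the variables

$$x=\Big(\frac{2g^3zG_3}{\eta^3G_1}\Big)^{1/2}X,\qquad y=\Big(\frac{2g^3zG_3}{\eta^5G_1}\Big)^{1/2}V,\qquad \zeta=\frac{2g^2z}{\eta^2}(Z-z),$$

with $G_1,G_3$ evaluated at $0$. The system becomes (4.2) up to $O(z)$ on compact sets. For fixed small $z$, the error remains small on an open set of parameters. The Lorenz attractor therefore persists for all these parameters. The shift $x_1\mapsto x_1+\pi$ acts as $(x,y,\zeta)\mapsto(-x,-y,\zeta)$, which exchanges its lobes. ∎
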